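\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\cls}[1]{\lvert #1\rvert}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lmu}{\mathrm{L}\mu}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gm}{\mathrm{g}}
\newcommand{\asg}{\mathbin{:=}}
\newcommand{\test}{{?}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}

\title{First-Order Game Logic and Modal $\mu$-Calculus\\ by the Rolling Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

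\begin{abstract}
Abou El Wafa and Platzer proved that first-order game logic and the first-order modal $\mu$-calculus agree in expressive and in deductive power. This paper gives a short proof of both facts, for the same translations. A valuation of the fixpoint variables is packed into a single goal of a game. Correctness of the translation of a fixpoint is then an instance of the rolling rule $\mu(g\circ f)=g(\mu(f\circ g))$.

The argument does not need a complete lattice. In a power set it yields equi-expressivity. In the Lindenbaum algebras of the two calculi the same argument yields provable round trips, equi-potency and mutual relative completeness.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} describes recursive properties by named least and greatest fixpoints. Parikh's game logic \cite{Parikh} has no such names. It describes two-player games that are built by test, choice, composition, repetition and exchange of roles. Game logic embeds into the $\mu$-calculus, and in the propositional case it is strictly weaker \cite{BGL}.

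Abou El Wafa and Platzer \cite{AP22} showed that the gap closes once games can assign to object variables. Their theorem has a semantic half and a deductive half. There are translations in both directions that preserve meaning. These translations also preserve and reflect provability, and each calculus proves that translating there and back gives an equivalent formula.

The original proof translates open formulas relative to a dictionary, which records the variables to be treated as bound. Its main induction rests on one lemma for changing the dictionary and another for removing a control variable. The deductive half takes further inductions inside the calculi, for negation, for substitution and for each round trip. A later proof \cite{AP25} reduces the theorem to the propositional case, where it relies on the theory of game logic with sabotage \cite{AP24}.

This paper keeps the original translations and replaces the arguments about the difficult one by a single identity. Let $\psi^\gm$ be the game that translates a formula $\psi$. For a valuation $\Omega$, let $\widehat\Omega$ be the goal ``if the control variables name $X$, then $\Omega(X)$ holds''. Then
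\[
\sem{\psi^\gm}(\widehat\Omega)=\Omega\sem{\psi}.
\]
For a fixpoint formula, the two sides iterate the same two maps in opposite order. One map packs a value into a goal and the other plays the body. The rolling rule says that the order does not matter.

There are two contributions. The first is a proof of this identity by one short induction (Proposition~\ref{prop:counter}), which gives the semantic half (Theorem~\ref{thm:expressive}). The second is the observation that the induction needs only three elementary laws of assignment, all of them provable in both calculi. It therefore gives the deductive half too (Theorem~\ref{thm:potent}), and no derivation about a translated fixpoint has to be constructed. No result of \cite{AP22,AP24,AP25} is used. The applications to differential equations in \cite{AP22} are not revisited.

\section{Preliminaries}

Let $f$ be a monotone map on a partially ordered set. Write $\mu f$ or $\mu A.f(A)$ for the least $A$ with $f(A)\le A$, if there is one. Dually, $\nu f$ is the greatest $A$ with $A\le f(A)$. Both are fixpoints when they exist, and both depend monotonically on $f$. In a Boolean algebra $\nu A.\neg f(\neg A)=\neg\mu f$, and if one side exists then so does the other.

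The following rule is well known \cite{Aarts,Guttmann}.

\begin{lemma}[Rolling rule]\label{lem:rolling}
Let $f:P\to Q$ and $g:Q\to P$ be monotone and let $\sigma\in\{\mu,\nu\}$. If $W=\sigma(f\circ g)$ exists, then $\sigma(g\circ f)$ exists and equals $g(W)$.
\end{lemma}

\begin{proof}
By duality assume $\sigma=\mu$. As $W=f(g(W))$, the element $g(W)$ is a fixpoint of $g\circ f$. Suppose $g(f(A))\le A$. Then $f(g(f(A)))\le f(A)$, so $W\le f(A)$, and hence $g(W)\le g(f(A))\le A$.
\end{proof}

\section{Structures, Syntax and Semantics}

Fix a first-order signature with constants $0,1$ and infinitely many object variables. Fix also a set of \emph{transitions} $a$, which includes the assignment $x\asg\theta$ for each variable $x$ and term $\theta$. First-order literals $p$ and transitions are called \emph{atoms}. Let $\top$ and $\bot$ be the literals $0=0$ and $0\ne0$.

\subsection{Syntax}

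The formulas $\psi$ of the first-order modal $\mu$-calculus $\Lmu$, and the formulas $\varphi$ and games $\gamma$ of first-order game logic $\GL$, are given by
\begin{align*}
\psi&::=p\mid X\mid\psi\vee\psi\mid\psi\wedge\psi\mid\dia a\psi\mid[a]\psi\mid\mu X.\psi\mid\nu X.\psi,\\
\varphi&::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia\gamma\varphi,\\
\gamma&::=a\mid\test\varphi\mid\gamma\cup\gamma\mid\gamma;\gamma\mid\gamma^*\mid\gamma^\dd,
\end{align*}
where $X$ ranges over propositional variables. A \emph{sentence} is an $\Lmu$-formula without free propositional variables.

The \emph{dual} $\widetilde\psi$ complements all literals and exchanges $\vee$ with $\wedge$, diamonds with boxes, and $\mu$ with $\nu$. It leaves propositional variables unchanged. On sentences it serves as negation. The remaining propositional connectives are defined as usual in both logics. The opponent's choice and repetition are $\gamma\cap\delta\equiv(\gamma^\dd\cup\delta^\dd)^\dd$ and $\gamma^\times\equiv((\gamma^\dd)^*)^\dd$.

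\subsection{Semantics}

The usual semantic clauses make sense in any Boolean algebra that has the fixpoints they mention. A \emph{vocabulary} is a set of propositional variables together with a set of atoms that contains $\top$ and is closed under complementing literals. The following notions are relative to a vocabulary, which is the full one unless stated otherwise.

\begin{definition}
An \emph{algebra} is a Boolean algebra $B$ with an element $\sem p$ for each literal and a monotone map $\sem a:B\to B$ for each transition. Complementary literals must have complementary values, and $\sem\top=\top$.

For a valuation $\Omega$ of the propositional variables in $B$, the value of an $\Lmu$-formula is given by
\begin{align*}
\Omega\sem p&=\sem p, & \Omega\sem X&=\Omega(X),\\
\Omega\sem{\psi\vee\chi}&=\Omega\sem\psi\vee\Omega\sem\chi, &
\Omega\sem{\psi\wedge\chi}&=\Omega\sem\psi\wedge\Omega\sem\chi,\\
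\Omega\sem{\dia a\psi}&=\sem a(\Omega\sem\psi), &
\Omega\sem{[a]\psi}&=\neg\sem a(\neg\Omega\sem\psi),\\
\Omega\sem{\mu X.\psi}&=\mu A.\,\Omega[X{\mapsto}A]\sem\psi, &
\Omega\sem{\nu X.\psi}&=\nu A.\,\Omega[X{\mapsto}A]\sem\psi.
\end{align*}
If all these fixpoints exist, $B$ is a \emph{$\mu$-algebra}. In game logic, $\neg$ and $\vee$ are the Boolean operations and
\begin{align*}
\sem{\dia\gamma\varphi}&=\sem\gamma(\sem\varphi), &
\sem{\test\varphi}(D)&=\sem\varphi\wedge D,\\
\sem{\gamma\cup\delta}(D)&=\sem\gamma(D)\vee\sem\delta(D), &
\sem{\gamma;\delta}(D)&=\sem\gamma(\sem\delta(D)),\\
\sem{\gamma^*}(D)&=\mu Z.\,(D\vee\sem\gamma(Z)), &
\sem{\gamma^\dd}(D)&=\neg\sem\gamma(\neg D).
\end{align*}
If all these fixpoints exist, $B$ is a \emph{$\GL$-algebra}.
\end{definition}

The standard facts hold by the usual structural inductions, whose fixpoint cases need only the remarks preceding Lemma~\ref{lem:rolling}. Each $\sem\gamma$ is monotone, and $\sem{\gamma^\times}(D)=\nu Z.(D\wedge\sem\gamma(Z))$. The value $\Omega\sem\psi$ is monotone in $\Omega$. It depends neither on the names of bound variables nor on the values of variables that are not free, so $\Omega$ is omitted for sentences. Finally, with $\neg\Omega$ taken pointwise and $\chi$ a sentence,
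\begin{equation}\label{eq:standard}
\Omega\sem{\widetilde\psi}=\neg\big((\neg\Omega)\sem\psi\big),
\qquad
\Omega\sem{\psi[\chi/X]}=\Omega[X{\mapsto}\sem\chi]\sem\psi.
\end{equation}

A \emph{subalgebra} $B_0\subseteq B$ for a smaller vocabulary is a Boolean subalgebra that contains the values of its literals and is closed under its transitions.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $B_0$ be a subalgebra of $B$. If all $\Lmu$-formulas of the smaller vocabulary, evaluated in $B$ under valuations into $B_0$, have values in $B_0$, then they have the same values when evaluated in $B_0$. The same holds for game logic if $B_0$ is closed under the games of the smaller vocabulary.
\end{lemma}

\begin{proof}
Use structural induction. A least pre-fixpoint or greatest post-fixpoint in $B$ that lies in $B_0$ is also least or greatest in $B_0$.
\end{proof}

\subsection{Assignment Structures}

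An \emph{assignment structure} is a first-order structure in which $0\ne1$, together with a relation $R_a$ for each transition on the set $\St$ of states. A state gives a value to every object variable. The relation for $x\asg\theta$ sets $x$ to the value of $\theta$ and changes nothing else.

The power set $\Pow(\St)$ is an algebra, in which $\sem p$ is the set of states satisfying $p$ and $\sem a(D)$ is the $R_a$-preimage of $D$. By the Knaster--Tarski theorem it is a $\mu$-algebra and a $\GL$-algebra. Its values are the semantics of \cite{AP22}.

A variable $x$ is \emph{independent} of $a$ if $(\omega,\omega')\in R_a$ implies $(\omega[x{\mapsto}b],\omega'[x{\mapsto}b])\in R_a$ for every element $b$. As in \cite{AP22}, it is a standing assumption that for any finitely many transitions there is a supply of unused variables independent of them.

\section{Equi-Expressivity}

\subsection{Embedding Game Logic Into Modal $\mu$-Calculus}

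This direction is standard \cite{Pauly,AP22}. Fix two propositional variables $X_0,X_1$. Define a sentence $\varphi^\sharp$ by
\[
p^\sharp\equiv p,\qquad
(\neg\varphi)^\sharp\equiv\widetilde{\varphi^\sharp},\qquad
(\varphi_1\vee\varphi_2)^\sharp\equiv\varphi_1^\sharp\vee\varphi_2^\sharp,\qquad
(\dia\gamma\varphi)^\sharp\equiv\gamma^\sharp(\varphi^\sharp).
\]
Here $\gamma^\sharp(\chi)$ is defined for $\Lmu$-formulas $\chi$ with at most one free propositional variable, and it has the same free propositional variables as $\chi$:
\begin{align*}
a^\sharp(\chi)&\equiv\dia a\chi, &
(\test\varphi)^\sharp(\chi)&\equiv\varphi^\sharp\wedge\chi,\\
(\gamma\cup\delta)^\sharp(\chi)&\equiv\gamma^\sharp(\chi)\vee\delta^\sharp(\chi), &
(\gamma;\delta)^\sharp(\chi)&\equiv\gamma^\sharp(\delta^\sharp(\chi)),\\
(\gamma^*)^\sharp(\chi)&\equiv\mu X.(\chi\vee\gamma^\sharp(X)), &
(\gamma^\dd)^\sharp(\chi)&\equiv\widetilde{\gamma^\sharp(\widetilde\chi)}.
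\end{align*}
The variable $X$ is the first of $X_0,X_1$ that is not free in $\chi$.

\begin{proposition}[Embedding]\label{prop:embed}
Every $\mu$-algebra whose vocabulary includes $X_0,X_1$ is a $\GL$-algebra, and in it $\sem\varphi=\sem{\varphi^\sharp}$.
\end{proposition}

\begin{proof}
Show by induction on formulas and games that also $\Omega\sem{\gamma^\sharp(\chi)}=\sem\gamma(\Omega\sem\chi)$ for all $\chi$ and $\Omega$. The cases of $\neg$ and ${}^\dd$ follow from \eqref{eq:standard}. For repetition, the induction hypothesis gives
\[
\Omega\sem{(\gamma^*)^\sharp(\chi)}=\mu Z.\,(\Omega\sem\chi\vee\sem\gamma(Z)).
\]
Taking $\chi\equiv X_0$ shows that $\sem{\gamma^*}(D)$ exists for every $D$. The other cases restate the semantic clauses.
\end{proof}

\subsection{Embedding Modal $\mu$-Calculus Into Game Logic}

Fix a finite nonempty set $V$ of propositional variables, a tuple $c=(c_1,\dots,c_m)$ of distinct object variables, and pairwise distinct codes $k_X\in\{0,1\}^m$ for $X\in V$. Write $c\asg k_X$ for the sequence of the $m$ assignments and $c=k_X$ for the conjunction of the $m$ equations.

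For a formula $\psi$ with propositional variables in $V$, define the game $\psi^\gm$ by
\begin{align*}
p^\gm&\equiv\test p;(\test\bot)^\dd, & X^\gm&\equiv c\asg k_X,\\
(\psi\vee\chi)^\gm&\equiv\psi^\gm\cup\chi^\gm, & (\psi\wedge\chi)^\gm&\equiv\psi^\gm\cap\chi^\gm,\\
(\dia a\psi)^\gm&\equiv a;\psi^\gm, & ([a]\psi)^\gm&\equiv a^\dd;\psi^\gm,
\end{align*}
\begin{align*}
(\mu X.\psi)^\gm&\equiv c\asg k_X;\ (\test(c=k_X);\psi^\gm)^*;\ \test(c\ne k_X),\\
(\nu X.\psi)^\gm&\equiv c\asg k_X;\ ((\test(c=k_X))^\dd;\psi^\gm)^\times;\ (\test(c\ne k_X))^\dd.
\end{align*}
For a sentence put $\psi^\flat\equiv\dia{\psi^\gm}\top$. This is the translation of \cite{AP22}, with the control values written in binary. A variable may be bound more than once in $\psi$.

\begin{definition}
Let $B$ be a $\GL$-algebra and $B_0$ a subalgebra for a vocabulary whose set of propositional variables is $V$. Put $t_X=\sem{c=k_X}$ and $s_X=\sem{c\asg k_X}$. The \emph{packing} of a valuation $\Omega:V\to B_0$ is
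\[
\widehat\Omega=\bigwedge_{X\in V}\big(t_X\to\Omega(X)\big).
\]
Say that $c$ \emph{controls $B$ over $B_0$} if, for all $X,Y\in V$,
\begin{itemize}
\item[(C1)] $t_X\wedge t_Y=\bot$ when $X\ne Y$,
\item[(C2)] $s_X(D)\in B_0$ for every $D\in B$, and
\item[(C3)] $s_X(\widehat\Omega)=\Omega(X)$ for every $\Omega:V\to B_0$.
\end{itemize}
\end{definition}

One should think of $B_0$ as the properties that do not depend on $c$.

\begin{proposition}[Counterembedding]\label{prop:counter}
Suppose $c$ controls $B$ over $B_0$. Then $B_0$ is a $\mu$-algebra, and its values satisfy
\[
\Omega\sem\psi=\sem{\psi^\gm}(\widehat\Omega)\qquad\text{for all }\Omega:V\to B_0.
\]
In particular, the value of a sentence $\psi$ in $B_0$ is the value of $\psi^\flat$ in $B$.
\end{proposition}

\begin{proof}
Use induction on $\psi$, and show at the same time that $\sem{\psi^\gm}$ maps $B$ into $B_0$. For a literal, $\sem{p^\gm}$ is constantly $\sem p$. For a variable the two claims are (C3) and (C2). For $\vee$, $\wedge$, $\dia a$ and $[a]$, the game applies the same operation as the formula, and $B_0$ is closed under it.

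Consider $\sigma X.\psi$ with $\sigma\in\{\mu,\nu\}$. Its game begins with $c\asg k_X$, so it maps into $B_0$ by (C2). Define monotone maps $g:B\to B_0$ and $f:B_0\to B$ by
\[
g=\sem{\psi^\gm},\qquad
f(A)=\widehat{\Omega[X{\mapsto}A]}=(t_X\wedge A)\vee(\neg t_X\wedge\widehat\Omega),
\]
where the last equality holds by (C1). With goal $\widehat\Omega$, the repetitions in the two translations are the fixpoints
\[
\mu Z.\big((\neg t_X\wedge\widehat\Omega)\vee(t_X\wedge g(Z))\big)
\quad\text{and}\quad
\nu Z.\big((t_X\vee\widehat\Omega)\wedge(\neg t_X\vee g(Z))\big).
\]
Both bodies equal $f(g(Z))$. So $W=\sigma(f\circ g)$ exists, and the whole game has value $s_X(W)$. Now
\[
s_X(W)=s_X\big(f(g(W))\big)=g(W)=\sigma(g\circ f)=\sigma A.\,\Omega[X{\mapsto}A]\sem\psi,
\]
by the fixpoint property, (C3), the rolling rule and the induction hypothesis, in this order. Thus $\Omega\sem{\sigma X.\psi}$ exists in $B_0$ and has the claimed value.

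For the last statement let $\Omega$ be constantly $\top$, so that $\widehat\Omega=\top$.
\end{proof}

\begin{theorem}[Equi-expressivity]\label{thm:expressive}
In every assignment structure:
\begin{enumerate}
\item $\sem\varphi=\sem{\varphi^\sharp}$ for every $\GL$-formula $\varphi$.
\item $\sem\psi=\sem{\psi^\flat}$ for every sentence $\psi$, where $c$ is chosen to be absent from the literals of $\psi$ and independent of its transitions.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Proposition~\ref{prop:embed}. For part 2, let $B_0\subseteq\Pow(\St)$ consist of the sets that are closed under changing the values of $c$. It is closed under complements and under arbitrary unions and intersections. It contains the values of the literals of $\psi$, and by independence it is closed under the transitions of $\psi$. So it is a subalgebra for the vocabulary generated by $\psi$ and $V$.

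Condition (C1) holds because $0\ne1$. Conditions (C2) and (C3) hold because $s_X(D)=\{\omega:\omega[c{\mapsto}k_X]\in D\}$. By Proposition~\ref{prop:counter}, $\sem{\psi^\flat}$ is the value of $\psi$ in $B_0$.

If a monotone map on $\Pow(\St)$ preserves $B_0$, then its least and greatest fixpoints lie in $B_0$, because their transfinite approximants do. By induction, formulas of this vocabulary therefore have values in $B_0$ under valuations into $B_0$. Lemma~\ref{lem:restrict} shows that the value of $\psi$ in $B_0$ is its value in $\Pow(\St)$.
\end{proof}

In \cite{AP22} both logics may also contain free propositional variables and their complements, with values that in part 2 do not depend on $c$. This case is covered by treating them as additional literals. Since $\psi^{\flat\sharp}$ uses only $X_0$ and $X_1$, the theorem also shows that two propositional variables suffice for $\Lmu$ over assignment structures.

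\section{Proof Calculi}

In this section the transitions also include the nondeterministic assignments $x\asg *$.

\subsection{The Two Calculi}

Both calculi of \cite{AP22} have the propositional tautologies and modus ponens. The calculus for $\Lmu$ adds renaming of bound propositional variables and
\[
\psi[\mu X.\psi/X]\leftrightarrow\mu X.\psi,
\qquad
\frac{\psi[\chi/X]\to\chi}{(\mu X.\psi)\to\chi},
\qquad
\frac{\psi\to\chi}{\dia a\psi\to\dia a\chi}.
\]
The calculus for $\GL$ adds
\begin{gather*}
\dia{\test\rho}\varphi\leftrightarrow\rho\wedge\varphi,\qquad
\dia{\gamma\cup\delta}\varphi\leftrightarrow\dia\gamma\varphi\vee\dia\delta\varphi,\qquad
\dia{\gamma;\delta}\varphi\leftrightarrow\dia\gamma\dia\delta\varphi,\\
\dia{\gamma^\dd}\varphi\leftrightarrow\neg\dia\gamma\neg\varphi,\qquad
\dia{\gamma^*}\varphi\leftrightarrow\varphi\vee\dia\gamma\dia{\gamma^*}\varphi,\\
\frac{\varphi\vee\dia\gamma\rho\to\rho}{\dia{\gamma^*}\varphi\to\rho},\qquad
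\frac{\varphi\to\rho}{\dia\gamma\varphi\to\dia\gamma\rho}.
\end{gather*}
Call all of this the \emph{core} of the calculi.

Both calculi also have the following \emph{first-order axioms}, each in its own syntax. They are the equality axioms, the axiom\footnote{This axiom is tacit in \cite{AP22}, where $0\ne1$ is part of the definition of an assignment structure. It cannot be omitted: $\nu Y.\mu X.Y$ is provable, but its translation is false in a one-element structure.} $0\ne1$, and the schemata
\begin{align*}
&(\exists\mathrm I) && \varphi[\theta/x]\to\dia{x\asg *}\varphi,\\
&(\mathrm V) && \dia{x\asg *}\varphi\to\varphi && (x\text{ not free in }\varphi),\\
&({:=}) && \dia{x\asg\theta}\varphi\leftrightarrow\dia{y\asg *}(y=\theta\wedge\varphi_x^y) && (y\text{ not mentioned in }\varphi,\theta),\\
&(\mathrm I) && \dia{x\asg k}\varphi\leftrightarrow\varphi && (k\in\{0,1\},\ x\text{ not mentioned in }\varphi).
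\end{align*}
Schema (I) is the extension assumed in \cite[Section 5.3]{AP22}, stated for every variable that might be used for control. Write $\vdash_\mu$ and $\vdash_\GL$ for provability.

Derivations in $\Lmu$ are taken to consist of sentences. Admitting free propositional variables, as \cite{AP22} does, proves no further sentences. Indeed, a derivation remains one when all of them, including their renamed copies, are replaced by $\bot$ and their complements by $\top$.

The side conditions are left partly informal in \cite{AP22}. They are read here as follows.
\begin{itemize}
\item Each atom mentions finitely many object variables. The renaming $\varphi_x^y$ exchanges $x$ and $y$ in every atom, and with them the variables that the atom mentions.
\item The substitution $\varphi[\theta/x]$ acts on the literals. It is allowed if $\theta$ is $x$, or if no transition in $\varphi$ mentions $x$ or a variable of $\theta$.
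\item The assignment $x\asg\theta$ reads the variables of $\theta$, and $x\asg *$ reads none. Every other atom reads all the variables it mentions. A variable $x$ is free in an $\Lmu$-formula if it is read somewhere outside the scope of all assignments to $x$. It is free in a $\GL$-formula $\varphi$ if it is free in $\varphi^\sharp$.
\end{itemize}
The last two conventions matter only in Lemma~\ref{lem:axioms}.

\subsection{Lindenbaum Algebras}

Let $B_\GL$ be the set of $\GL$-formulas and $B_\mu$ the set of sentences, each modulo provable equivalence. Write $\cls\varphi$ for the class of $\varphi$. Both are Boolean algebras, ordered by provable implication. The monotonicity rules make them algebras, with $\sem p=\cls p$ and $\sem a(\cls\varphi)=\cls{\dia a\varphi}$.

\begin{lemma}[Core]\label{lem:core}
\leavevmode
\begin{enumerate}
\item In every $\GL$-algebra the core axioms of $\GL$ have value $\top$, and the rules preserve this value. The same holds for $\Lmu$ in every $\mu$-algebra.
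\item $B_\GL$ is a $\GL$-algebra, with $\sem\varphi=\cls\varphi$ and $\sem\gamma(\cls\varphi)=\cls{\dia\gamma\varphi}$.
\item $B_\mu$ is a $\mu$-algebra. If $\Omega(X)=\cls{\chi_X}$ for all $X$, then $\Omega\sem\psi$ is the class of $\psi$ with each free $X$ replaced by $\chi_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
An implication has value $\top$ exactly when the values of its two sides are in order. In view of \eqref{eq:standard}, each unfolding axiom thus says that a certain element is a fixpoint, and each fixpoint rule says that it is below every pre-fixpoint. The other modal axioms and rules state monotonicity or a semantic clause. This gives part 1 and, by structural induction, part 2.

Part 3 is by induction on $\psi$. For a fixpoint formula with body $\psi$ and variable $X$, let $\psi'$ result from $\psi$ by substituting for the other free variables. By the induction hypothesis, the map to be considered is $\cls\chi\mapsto\cls{\psi'[\chi/X]}$. The unfolding axiom and the fixpoint rule make $\cls{\mu X.\psi'}$ its least pre-fixpoint. Applying them to $\widetilde{\psi'}$ and complementing shows that $\cls{\nu X.\psi'}$ is its greatest post-fixpoint. The other cases are immediate.
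\end{proof}

By Proposition~\ref{prop:embed}, $B_\mu$ is also a $\GL$-algebra, with $\sem\varphi=\cls{\varphi^\sharp}$.

In either Lindenbaum algebra, let $B_0$ consist of the classes of formulas that do not mention $c$. It is a subalgebra for the vocabulary made up of $V$ and the atoms that do not mention $c$. Lemma~\ref{lem:restrict} applies to game logic in $B_0\subseteq B_\GL$ and to $\Lmu$ in $B_0\subseteq B_\mu$. The reason is that the values in parts 2 and 3 of Lemma~\ref{lem:core} mention no new variables.

\begin{lemma}[Control]\label{lem:control}
The tuple $c$ controls $B_\GL$ and $B_\mu$ over their subalgebras $B_0$.
\end{lemma}

\begin{proof}
The argument is the same in both calculi. Condition (C1) follows from the equality axioms and $0\ne1$.

For (C2), apply $({:=})$ to $\dia{c_i\asg k}\chi$ with a new variable $y$ outside $c$. The result mentions neither $c_i$ nor any $c_j$ that $\chi$ did not mention. Doing this for $i=m,\dots,1$ eliminates $c$.

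For (C3), note first that
\[
\vdash\dia{c_i\asg k}\chi\leftrightarrow\dia{c_i\asg k}(c_i=k\wedge\chi)
\]
for all $\chi$. This holds because $({:=})$ turns both sides into $\dia{y\asg *}$ applied to propositionally equivalent formulas. Now let $\chi$ be a Boolean combination of equations and of formulas that do not mention $c_i$. Let $\chi'$ result from replacing $c_i$ by $k\in\{0,1\}$ in the equations. The equality axioms prove $c_i=k\to(\chi\leftrightarrow\chi')$. The displayed equivalence, monotonicity and (I) then give
\[
\cls{\dia{c_i\asg k}\chi}=\cls{\dia{c_i\asg k}\chi'}=\cls{\chi'}.
\]
Choose representatives $\chi_Y$ of $\Omega(Y)$ that do not mention $c$, and apply this for $i=m,\dots,1$ to $\bigwedge_Y(c=k_Y\to\chi_Y)$. It follows that $s_X(\widehat\Omega)$ is the class of $\bigwedge_Y(k_X=k_Y\to\chi_Y)$. By $0\ne1$ this class is $\cls{\chi_X}$.
\end{proof}

\subsection{Relating the Proof Calculi}

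By Lemma~\ref{lem:control} and Proposition~\ref{prop:counter}, the subalgebra $B_0\subseteq B_\GL$ is a $\mu$-algebra, in which a sentence $\psi$ has the value $\cls{\psi^\flat}$. Lemma~\ref{lem:core} thus takes care of the cores in both directions. Only the first-order axioms remain.

\begin{lemma}[First-order axioms]\label{lem:axioms}
If $\varphi$ is a first-order axiom of $\GL$, then $\vdash_\mu\varphi^\sharp$. If $\psi$ is a first-order axiom of $\Lmu$ whose parameters do not mention $c$ and whose propositional variables lie in $V$, then $\vdash_\GL\psi^\flat$.
\end{lemma}

\begin{proof}
Each axiom is built by propositional connectives and atomic modalities from literals, a parameter formula, and a substituted or renamed copy of that formula. The translation $\sharp$ commutes with these connectives and modalities. So does $\flat$ up to provable equivalence, since $\cls{\psi^\flat}$ is the value of $\psi$ in $B_0$.

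Both translations copy the atoms of their argument, up to complementing literals. In addition, $\flat$ inserts atoms that mention no variable outside $c$. Hence both commute with the substitution and the renaming, and both preserve the side conditions of $(\exists\mathrm I)$, $({:=})$ and (I).

The side condition of (V) is preserved by $\sharp$ by definition. For $\flat$ it suffices to show that a variable $x$ outside $c$ which is free in $(\psi^\gm)^\sharp(\chi)$ is free in $\psi$ or in $\chi$. Use induction on $\psi$, for all $\chi$. A literal $p$ gives $p\wedge(\top\vee\chi)$, and a variable $X$ gives $\chi$ preceded by assignments to $c$. The connectives $\vee,\wedge$ and the modalities of $\psi$ are reproduced unchanged. A fixpoint formula with body $\psi_1$ gives a combination of $\chi$, atoms over $c$, and $(\psi_1^\gm)^\sharp(Y)$ for a propositional variable $Y$. In every case the claim is immediate or follows from the induction hypothesis.

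So the translation of an axiom is provably equivalent to an instance of the same axiom.
\end{proof}

\begin{theorem}[Equi-potency]\label{thm:potent}
Let $\varphi$ be a $\GL$-formula and $\psi$ a sentence. Let $\flat$ be formed with control variables that its argument does not mention. Then
\begin{enumerate}
\item $\vdash_\mu\psi^{\flat\sharp}\leftrightarrow\psi$,
\item $\vdash_\GL\varphi$ iff $\vdash_\mu\varphi^\sharp$,
\item $\vdash_\mu\psi$ iff $\vdash_\GL\psi^\flat$, and
\item $\vdash_\GL\varphi^{\sharp\flat}\leftrightarrow\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} The value of $\psi^\flat$ in $B_\mu$ is $\cls{\psi^{\flat\sharp}}$. By Lemma~\ref{lem:control} and Proposition~\ref{prop:counter}, this is the value of $\psi$ in $B_0\subseteq B_\mu$. By Lemmas~\ref{lem:restrict} and~\ref{lem:core}, that value is $\cls\psi$.

\emph{Part 2.} Suppose $\vdash_\GL\varphi$. In the $\GL$-algebra $B_\mu$, the first-order axioms have value $\top$ by Lemma~\ref{lem:axioms}. By Lemma~\ref{lem:core}, so does $\varphi$. Its value is $\cls{\varphi^\sharp}$, and hence $\vdash_\mu\varphi^\sharp$.

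Conversely, fix a derivation of $\varphi^\sharp$. Let $V$ contain $X_0,X_1$ and all propositional variables of the derivation. Choose $c$ so that it is mentioned nowhere in $\varphi$, in the derivation, or in the parameters of its axioms. The derivation can then be evaluated in the $\mu$-algebra $B_0\subseteq B_\GL$. Its first-order axioms have value $\top$ by Lemma~\ref{lem:axioms}, so by Lemma~\ref{lem:core} its conclusion does too. Thus in $B_0$
\[
\top=\sem{\varphi^\sharp}=\sem\varphi=\cls\varphi,
\]
where the second equality is Proposition~\ref{prop:embed} and the third follows from Lemmas~\ref{lem:restrict} and~\ref{lem:core}. Hence $\vdash_\GL\varphi$.

\emph{Part 3.} By part 2, $\vdash_\GL\psi^\flat$ iff $\vdash_\mu\psi^{\flat\sharp}$. By part 1, this holds iff $\vdash_\mu\psi$.

\emph{Part 4.} By part 2 the claim amounts to $\vdash_\mu\varphi^{\sharp\flat\sharp}\leftrightarrow\varphi^\sharp$, which is part 1 for $\varphi^\sharp$.
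\end{proof}

The proof is unchanged if a set $T$ of formulas is added to the axioms of $\GL$ and $T^\sharp$ to those of $\Lmu$. The new axioms have value $\top$ by the identities $\sem\varphi=\cls{\varphi^\sharp}$ and $\sem{\varphi^\sharp}=\cls\varphi$ used in part 2. In particular, any first-order theory may be built into both calculi.

For the last statement, validity refers to a class of assignment structures in which every transition is independent of the variables it does not mention.

\begin{corollary}[Relative completeness]
Every valid formula of $\GL$ and every valid sentence of $\Lmu$ is provable from the translation of a valid formula of the other logic.
\end{corollary}

\begin{proof}
If $\varphi$ is valid, then so is $\varphi^\sharp$ by Theorem~\ref{thm:expressive}, and $\vdash_\GL\varphi^{\sharp\flat}\to\varphi$ by Theorem~\ref{thm:potent}. If $\psi$ is valid, then so is $\psi^\flat$, and $\vdash_\mu\psi^{\flat\sharp}\to\psi$.
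\end{proof}

\section{Related Work}

The theorems proved here, the calculi and the translation $\flat$ are due to Abou El Wafa and Platzer \cite{AP22}, as is the use of round trips to reflect provability. Their invariant for the counterembedding requires $s_X(D)=\Omega(X)$ for the variables marked in the dictionary, and their proof of leastness builds a goal of the form $f(A)$. Proposition~\ref{prop:counter} grew out of these two steps. What is added here is the use of packed goals throughout, which makes the fixpoint case an instance of the rolling rule, and the reuse of that one induction for the deductive results.

The same authors identified sabotage as a propositional mechanism that gives game logic the power of the $\mu$-calculus \cite{AP24}, and derived the first-order theorem from it \cite{AP25}. The title of a recent preprint \cite{Formal} announces a formalization of translations between game and fixpoint logics and a generalized Beki\'c principle. Its text was not available for comparison. The present proof uses no form of Beki\'c's principle.

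The tools are classical. The rolling rule belongs to the fixpoint calculus \cite{Aarts}, and a version for partial orders is in \cite{Guttmann}. Tagging several predicates to form one is the device behind the simultaneous induction lemma \cite{Moschovakis}. Auxiliary variables have been used to structure control flow since B\"ohm and Jacopini \cite{BJ}, and are treated algebraically in \cite{GKM}. Algebraic semantics of the $\mu$-calculus in lattices that need not be complete is studied in \cite{AKM,Santocanale}. The two-variable embedding of game logic is in \cite{Pauly}.

\section{Conclusion}

Three laws of assignment suffice to turn the control-free part of a $\GL$-algebra into a $\mu$-algebra, and the reason is the rolling rule. The laws hold in assignment structures and are provable in both calculi. The semantic and the deductive equivalence of first-order game logic and the first-order modal $\mu$-calculus are therefore consequences of one proposition.

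\begin{thebibliography}{99}

\bibitem{Aarts}
C.~Aarts, R.~Backhouse, E.~Boiten, H.~Doornbos, N.~van Gasteren, R.~van Geldrop, P.~Hoogendijk, E.~Voermans and J.~van der Woude.
Fixed-point calculus.
\emph{Information Processing Letters} 53(3):131--136, 1995.

\bibitem{AP22}
N.~Abou El Wafa and A.~Platzer.
First-order game logic and modal $\mu$-calculus.
arXiv:2201.10012, 2022.

\bibitem{AP24}
N.~Abou El Wafa and A.~Platzer.
Complete game logic with sabotage.
In \emph{LICS}, 2024. arXiv:2404.09873.

\bibitem{AP25}
N.~Abou El Wafa and A.~Platzer.
Differential equations as fixpoints and games.
arXiv:2504.03495, 2025.

\bibitem{AKM}
S.~Ambler, M.~Kwiatkowska and N.~Measor.
Duality and the completeness of the modal $\mu$-calculus.
\emph{Theoretical Computer Science} 151(1):3--27, 1995.

\bibitem{BGL}
D.~Berwanger, E.~Gr\"adel and G.~Lenzi.
The variable hierarchy of the $\mu$-calculus is strict.
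\emph{Theory of Computing Systems} 40(4):437--466, 2007.

\bibitem{BJ}
C.~B\"ohm and G.~Jacopini.
Flow diagrams, Turing machines and languages with only two formation rules.
\emph{Communications of the ACM} 9(5):366--371, 1966.

\bibitem{Formal}
\emph{Formalizing game and fixpoint logics: translations and a generalized Beki\'c principle}.
arXiv:2612.42284, 2026.

\bibitem{GKM}
N.~B.~B.~Grathwohl, D.~Kozen and K.~Mamouras.
KAT + B!
In \emph{CSL-LICS}, article 44, 2014.

\bibitem{Guttmann}
W.~Guttmann.
Stone relation algebras, theory \emph{Fixpoints}.
\emph{Archive of Formal Proofs}.

\bibitem{Kozen}
D.~Kozen.
Results on the propositional $\mu$-calculus.
\emph{Theoretical Computer Science} 27(3):333--354, 1983.

\bibitem{Moschovakis}
Y.~N.~Moschovakis.
\emph{Elementary Induction on Abstract Structures}.
North-Holland, 1974.

\bibitem{Parikh}
R.~Parikh.
Propositional game logic.
In \emph{FOCS}, pages 195--200, 1983.

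\bibitem{Pauly}
M.~Pauly.
\emph{Logic for Social Software}.
PhD thesis, University of Amsterdam, 2001.

\bibitem{Santocanale}
L.~Santocanale.
Completions of $\mu$-algebras.
\emph{Annals of Pure and Applied Logic} 154(1):27--50, 2008.

\end{thebibliography}

\end{document}
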